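\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Regularizers for singular integral operators with shifts]
{A Short Proof of the Fredholmness\\
of Singular Integral Operators with Shifts\\
and Slowly Oscillating Data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W_\alpha$ be the operator of composition with a slowly oscillating
shift $\alpha$ of $\mR_+$, and let $P_\pm=(I\pm S)/2$, where $S$ is the
Cauchy singular integral operator. A.~Yu.~Karlovich, Yu.~I.~Karlovich, and
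A.~B.~Lebre found conditions under which the operator
\[
N=(aI-bW_\alpha)P_++(cI-dW_\alpha)P_-
\]
with slowly oscillating coefficients is Fredholm on $L^p(\mR_+)$,
$1<p<\infty$. We prove their theorem in full by writing down a left and a
right regularizer of $N$. The proof needs no local principle, no
invertibility theory of functional operators, and no Fredholm theory of
pseudodifferential operators.
\end{abstract}
\maketitle

\section{Introduction}
For a Banach space $X$, we write $\cB(X)$ and $\cK(X)$ for the sets of
bounded and of compact linear operators on $X$. We put $[A,B]:=AB-BA$, and
$A\simeq B$ means that $A-B\in\cK(X)$. An operator $A\in\cB(X)$ is
\textit{Fredholm} if it has closed range and finite-dimensional kernel and
cokernel. This happens exactly when $A$ has a left and a right
\textit{regularizer}, that is, when $B_1A\simeq I\simeq AB_2$ for some
$B_1,B_2\in\cB(X)$ (see \cite[Chap.~4, Section~7]{GK92}).

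Fix $p\in(1,\infty)$ and let $\mR_+:=(0,\infty)$. By the theorem of
M.~Riesz, the Cauchy singular integral operator
\[
(Sf)(t):=\frac{1}{\pi i}\,\mathrm{p.v.}\!\int_{\mR_+}
\frac{f(\tau)}{\tau-t}\,d\tau
\]
is bounded on $L^p(\mR_+)$, and its analogue $S_\mR$ on the whole line is
bounded on $L^p(\mR)$. Put $P_\pm:=(I\pm S)/2$.

The $C^*$-algebra $SO(\mR_+)$ of \textit{slowly oscillating functions}
\cite{S77} consists of the bounded continuous functions $g$ on $\mR_+$
such that, for every $\lambda\in(0,1)$,
\[
\sup_{t,\tau\in[\lambda r,r]}|g(t)-g(\tau)|\to0
\quad\text{as $r\to0$ and as $r\to\infty$}.
\]
The class $SOS(\mR_+)$ of \textit{slowly oscillating shifts} consists of
the orientation-preserving diffeomorphisms $\alpha$ of $\mR_+$ that fix no
point other than $0$ and $\infty$ and for which $\log\alpha'$ is bounded
and $\alpha'\in SO(\mR_+)$. For such a shift, the operator
$W_\alpha f:=f\circ\alpha$ is bounded on $L^p(\mR_+)$, and the
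\textit{exponent function} $\omega(t):=\log[\alpha(t)/t]$ lies in
$SO(\mR_+)$ (see Lemma~\ref{le:omega}).

Let $M$ be the maximal ideal space of $SO(\mR_+)$, and write
$g(\xi):=\xi(g)$ for $\xi\in M$. The fiber $M_s$ over $s\in\{0,\infty\}$
is the set of all $\xi\in M$ such that $g(\xi)=g(s)$ whenever $g$ is
continuous on $[0,\infty]$. Put $\Delta:=M_0\cup M_\infty$ and
\[
s_p(x):=\coth[\pi(x+i/p)],\quad p_\pm(x):=\frac{1\pm s_p(x)}{2}
\quad(x\in\mR).
\]
Our aim is a short proof of the following result of A.~Yu.~Karlovich,
Yu.~I.~Karlovich, and Lebre.

\begin{thm}[{\cite[Theorem~1.2]{KKL11a}}]\label{th:main}
Let $a,b,c,d\in SO(\mR_+)$ and $\alpha\in SOS(\mR_+)$. Assume that
\begin{enumerate}
\item[{\rm(i)}]
both $A_+:=aI-bW_\alpha$ and $A_-:=cI-dW_\alpha$ are invertible on
$L^p(\mR_+)$;
\item[{\rm(ii)}]
the function
\[
n_\xi(x):=\big[a(\xi)-b(\xi)e^{i\omega(\xi)(x+i/p)}\big]p_+(x)
+\big[c(\xi)-d(\xi)e^{i\omega(\xi)(x+i/p)}\big]p_-(x)
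\]
vanishes at no point $(\xi,x)\in\Delta\times\mR$.
\end{enumerate}
Then $N:=A_+P_++A_-P_-$ is a Fredholm operator on $L^p(\mR_+)$.
\end{thm}

The converse is also true \cite{KKL11b} and is not discussed here. For the
earlier theory of singular integral operators with shifts, see
\cite{KL94}.

The proof in \cite{KKL11a} applies the Allan-Douglas local principle. It
requires the maximal ideal spaces of two subalgebras of the Calkin
algebra, the calculus of pseudodifferential operators with symbols of
limited smoothness \cite{K06}, and an invertibility criterion for $A_\pm$
together with series for the inverses \cite{KKL03}. The same localization
is used in \cite{KKL17} for more general functional operators. A second
method appears in \cite{K15,KKL16} for special operators of this type; in
\cite{K15} its idea is attributed to Yu.~I.~Karlovich. One multiplies $N$
by an operator such as $A_+^{-1}P_++A_-^{-1}P_-$, uses the explicit form
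of $A_\pm^{-1}$ to realize the product as a Mellin pseudodifferential
operator modulo compact operators, and applies a Fredholm criterion for
such operators. Both methods rely on the compactness of $[aI,S]$ and
$[W_\alpha,S]$, which is deduced in \cite[Theorem~6.3]{KKL11a} from
\cite{KK03}.

We borrow the first step of the second method. Modulo compact operators,
\[
(A_+^{-1}P_++A_-^{-1}P_-)N\simeq I-CQ,\qquad Q:=P_+P_-,
\]
with a bounded operator $C$. The simplification is that nothing else needs
to be known about $C$. The operator $Q$ is a Mellin convolution with a
rapidly decreasing symbol, so it is a norm limit of convolutions with
compactly supported symbols. By condition (ii), such a symbol can be
divided by the symbol of $N$ near $t=0$ and $t=\infty$. Hence $Q$, and
with it $CQ$, is a left multiple of $N$ up to a compact operator and an
operator of arbitrarily small norm. This gives a left regularizer, and the
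right one is symmetric. The inverses $A_\pm^{-1}$ enter only as bounded
operators, and the division involves only integral operators that are
controlled by Young's inequality.

In Section~\ref{sec:line} we pass to the variable $u=\log t$ and restate
the hypotheses. Section~\ref{sec:compact} gives an elementary compactness
test and derives from it the compactness of $[aI,S]$ and $[W_\alpha,S]$.
The division is carried out in Section~\ref{sec:PDO}, and the regularizers
are written down in Section~\ref{sec:proof}.

Besides textbook analysis, we use two classical facts: the formula for the
Mellin symbol of $S$, and Calder\'on's estimate for the first commutator
(Theorem~\ref{th:Calderon}). The latter serves only to reprove the result
that the earlier proofs take from \cite{KK03}. A reader who accepts that
result may skip Sections~\ref{sec:coefficients} and~\ref{sec:shift}, apart
from Corollary~\ref{co:commute}.

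\section{Slowly oscillating data on the real line}\label{sec:line}
\subsection{Transplantation from the half-line to the real line}
The map $f\mapsto e^{u/p}f(e^u)$ is an isometry of $L^p(\mR_+)$ onto
$L^p(\mR)$. We use it to transfer all operators to $L^p(\mR)$, keeping
their names, and we put $\cB:=\cB(L^p(\mR))$ and $\cK:=\cK(L^p(\mR))$.
From now on $a,b,c,d,\omega$ are regarded as functions of $u=\log t$. The
algebra $SO(\mR_+)$ becomes the algebra $SO$ of bounded continuous
functions $g$ on $\mR$ such that
\[
\lim_{|u|\to\infty}\ \sup_{|z|\le r}|g(u-z)-g(u)|=0
\quad\text{for every }r>0.
\]
These functions are uniformly continuous. The shift operator becomes
\begin{equation}\label{eq:W}
(W_\alpha f)(u)=e^{-\omega(u)/p}f(u+\omega(u)).
\end{equation}

We write $\cS$ for the Schwartz space, $C_c^1$ for the compactly supported
$C^1$ functions on $\mR$, and $C_0$ for the continuous functions tending
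to zero at $\pm\infty$. The substitution $\tau=e^{u-z}$ gives, for
$f\in C_c^1$,
\begin{equation}\label{eq:S-kernel}
(Sf)(u)=\mathrm{p.v.}\!\int_\mR\kappa(z)f(u-z)\,dz,
\qquad
\kappa(z):=\frac{1}{\pi i}\,\frac{e^{z/p}}{1-e^z}.
\end{equation}
Since $0<1/p<1$, the function $\varphi(z):=z\kappa(z)$ belongs to $\cS$.
Consequently,
\begin{equation}\label{eq:rho}
\kappa(z)=\frac{\varphi(0)}{z}+\rho(z),
\quad\text{where}\quad
\rho\in C^\infty(\mR),\quad\rho'\in L^1(\mR),
\end{equation}
and $\varphi(0)/z=-1/(\pi iz)$ is the convolution kernel of $S_\mR$.

Let $\widehat f(x):=\int_\mR f(u)e^{-ixu}\,du$. Euler's formula
\[
\mathrm{p.v.}\!\int_0^\infty\frac{t^{\lambda-1}}{1-t}\,dt
=\pi\cot\pi\lambda
\quad(0<\operatorname{Re}\lambda<1)
\]
with $\lambda=1/p-ix$ shows that $\mathrm{p.v.}\,\kappa$ has Fourier
transform $s_p$. This is the classical formula for the Mellin symbol of
$S$ (see, e.g., \cite[Sections~4.2.2--4.2.3]{RSS11}). Thus
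\begin{equation}\label{eq:symbol}
\widehat{P_\pm f}=p_\pm\widehat f\quad(f\in\cS).
\end{equation}
The functions $p_\pm$ are bounded together with all their derivatives, and
\[
q(x):=p_+(x)p_-(x)=-\frac{1}{4\sinh^2[\pi(x+i/p)]}
\]
belongs to $\cS$.

\subsection{The exponent function}
The next lemma collects properties known from
\cite[Section~2]{KKL11a} and \cite[Section~2]{KKL11b}. Here
$\omega'=d\omega/du$.

\begin{lem}\label{le:omega}
The function $\omega$ is bounded, $\omega'\in C_0$, and
$\inf(1+\omega')>0$. In particular, $\omega\in SO$.
\end{lem}
\begin{proof}
Let $t=e^u$. The function $\alpha'$ lies between two positive constants.
Hence so do $e^{\omega(u)}=\alpha(t)/t=\int_0^1\alpha'(\theta t)\,d\theta$
and $1+\omega'(u)=e^{-\omega(u)}\alpha'(t)$. Moreover,
\[
\omega'(u)=e^{-\omega(u)}\int_0^1
\big(\alpha'(t)-\alpha'(\theta t)\big)\,d\theta.
\]
Since $\alpha'\in SO(\mR_+)$, this tends to zero as $|u|\to\infty$ by
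dominated convergence.
\end{proof}

\subsection{A lower bound for the symbol}
For $(u,x)\in\mR^2$, put
\[
n(u,x):=\big[a(u)-b(u)e^{i\omega(u)(x+i/p)}\big]p_+(x)
+\big[c(u)-d(u)e^{i\omega(u)(x+i/p)}\big]p_-(x).
\]
By Lemma~\ref{le:omega}, each derivative $\partial_x^jn$, $j\ge0$, is
bounded and continuous on $\mR^2$, and $n(\cdot,x)\in SO$ for every $x$.

\begin{lem}\label{le:lower}
If condition {\rm(ii)} holds, then for every $r>0$ there are $R,\delta>0$
such that $|n(u,x)|\ge\delta$ whenever $|u|\ge R$ and $|x|\le r$.
\end{lem}
\begin{proof}
Otherwise $n(\log t_j,x_j)\to0$ for some $x_j\in[-r,r]$ and some
$t_j\to s\in\{0,\infty\}$. Regard $t_j$ as an evaluation functional. The
sequence $(t_j,x_j)$ has a cluster point $(\xi,x)$ in the compact space
$M\times[-r,r]$, and $\xi\in M_s$ because $t_j\to s$. The formula in (ii)
defines a continuous function on $M\times\mR$ whose value at $(t_j,x_j)$
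is $n(\log t_j,x_j)$. Hence $n_\xi(x)=0$, contrary to (ii).
\end{proof}

\section{Compactness results}\label{sec:compact}
\subsection{A compactness test}
Fix a smooth function $\chi:\mR\to[0,1]$ with support in $(-2,2)$ and
equal to $1$ on $[-1,1]$. For $r>0$, put $\chi_r(x):=\chi(x/r)$.

\begin{lem}\label{le:test}
Let $k$ be a continuous function on $\mR^2$ with
$|k(u,z)|\le C(1+z^2)^{-1}$. Then the operator
\[
(T_kf)(u):=\int_\mR k(u,z)f(u-z)\,dz
\]
belongs to $\cB$, and
\begin{equation}\label{eq:Young}
\|T_k\|\le\int_\mR\sup_{u\in\mR}|k(u,z)|\,dz.
\end{equation}
If, in addition, $k(\cdot,z)\in C_0$ for every $z$, then $T_k\in\cK$.
\end{lem}
\begin{proof}
Estimate \eqref{eq:Young} is Young's inequality. The function
$k_r(u,z):=\chi_r(u)\chi_r(z)k(u,z)$ is continuous and compactly
supported, so $T_{k_r}\in\cK$ by the Arzel\`a-Ascoli theorem. If
$k(\cdot,z)\in C_0$, then $\sup_u|k(u,z)-k_r(u,z)|\to0$ as $r\to\infty$.
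By \eqref{eq:Young} and dominated convergence, $\|T_k-T_{k_r}\|\to0$.
\end{proof}

\subsection{Commutators with multiplication operators}
\label{sec:coefficients}
We use the boundedness of the first Calder\'on commutator in the following
form (see \cite{C65}; another proof is given in \cite{M14}). Constants
denoted by $C_p$ depend only on $p$.

\begin{thm}[Calder\'on]\label{th:Calderon}
If $g\in C^1(\mR)$ and $g,g'$ are bounded, then
\[
\|[gI,S_\mR]f'\|_p\le C_p\|g'\|_\infty\|f\|_p
\quad\text{for all }f\in C_c^1.
\]
\end{thm}

\begin{lem}\label{le:coefficients}
\begin{enumerate}
\item[{\rm(a)}] If $g\in SO$, then $[gI,S]\in\cK$.
\item[{\rm(b)}] If $g\in C^1(\mR)$ is bounded and $g'\in C_0$, then the
map $f\mapsto[gI,S]f'$ extends from $C_c^1$ to an operator $K_g\in\cK$,
and
\begin{equation}\label{eq:Kg}
\|K_g\|\le C_p(\|g\|_\infty+\|g'\|_\infty).
\end{equation}
\end{enumerate}
\end{lem}
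\begin{proof}
We start with \eqref{eq:Kg}. By \eqref{eq:rho}, the bounded operator
$L:=S-S_\mR$ satisfies $Lf'=\rho'*f$ for $f\in C_c^1$. Since
$gf'=(gf)'-g'f$, we have
\[
[gI,S]f'=[gI,S_\mR]f'+g(\rho'*f)-\rho'*(gf)+L(g'f).
\]
Thus \eqref{eq:Kg} follows from Theorem~\ref{th:Calderon} and Young's
inequality.

For $g$ as in (b), formula \eqref{eq:S-kernel} gives $[gI,S]=T_k$ with
\begin{equation}\label{eq:commutator-kernel}
k(u,z)=\big(g(u)-g(u-z)\big)\kappa(z)
=\varphi(z)\int_0^1g'(u-\theta z)\,d\theta.
\end{equation}
If also $g''\in C_0$, then integration by parts gives
$K_g=T_{\partial_zk}$. In this case both $[gI,S]$ and $K_g$ are compact by
Lemma~\ref{le:test}.

Now let $g\in SO$; this includes the functions in (b). Put
$g_\eps:=g*\eta_\eps$, where $\eta_\eps$ is a smooth compactly supported
approximate identity. For $j=1,2$,
\[
g_\eps^{(j)}(u)=\int_\mR\eta_\eps^{(j)}(z)\big(g(u-z)-g(u)\big)\,dz\to0
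\quad\text{as }|u|\to\infty,
\]
so $[g_\eps I,S]$ and $K_{g_\eps}$ are compact. As $\eps\to0$, we have
$g_\eps\to g$ uniformly, which proves (a). In case (b) also
$g_\eps'\to g'$ uniformly, and $\|K_g-K_{g_\eps}\|\to0$ by \eqref{eq:Kg}.
\end{proof}

\subsection{The commutator with the shift operator}\label{sec:shift}
We join the shift to the identity and differentiate along the path. This
device is familiar from the study of the Cauchy integral on Lipschitz
curves (cf.\ \cite{C77}).

\begin{lem}\label{le:shift}
We have $[W_\alpha,S]\in\cK$.
\end{lem}
\begin{proof}
For $\theta\in[0,1]$, put
\[
\gamma_\theta(u):=u+\theta\omega(u),\quad
V_\theta f:=f\circ\gamma_\theta,\quad
g_\theta:=\omega\circ\gamma_\theta^{-1}.
\]
By Lemma~\ref{le:omega}, $\gamma_\theta'$ lies between two positive
constants independent of $\theta$. Hence the operators $V_\theta^{\pm1}$
preserve $C_c^1$ and are uniformly bounded, the functions
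$g_\theta,g_\theta'$ are uniformly bounded, and $g_\theta'\in C_0$. By
Lemma~\ref{le:coefficients}(b), the operators
$H_\theta:=V_\theta K_{g_\theta}V_\theta^{-1}$ are compact and uniformly
bounded.

Let $f\in C_c^1$, and let
$\ell(z):=\varphi(0)\log|z|+\int_0^z\rho(w)\,dw$, so that $\ell'=\kappa$
off the origin. Integration by parts in \eqref{eq:S-kernel} gives
$Sf=\ell*f'$. Applying this also to $V_1^{-1}f$ and changing variables, we
get, for $H:=V_1SV_1^{-1}-S$,
\begin{align*}
(Hf)(u)
&=\int_\mR\big[\ell(\gamma_1(u)-\gamma_1(y))-\ell(u-y)\big]f'(y)\,dy\\
&=\int_0^1\!\int_\mR\big(\omega(u)-\omega(y)\big)\,
\kappa\big(\gamma_\theta(u)-\gamma_\theta(y)\big)f'(y)\,dy\,d\theta.
\end{align*}
Fubini's theorem applies because $|\kappa(z)|\le\|\varphi\|_\infty/|z|$,
so that the last integrand is bounded. By \eqref{eq:commutator-kernel} and
the substitution $w=\gamma_\theta(y)$, the inner integral is the value of
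$[g_\theta I,S](V_\theta^{-1}f)'$ at $\gamma_\theta(u)$, that is,
$(H_\theta f)(u)$. Minkowski's inequality yields
\[
\|Hf\|_p\le\int_0^1\|H_\theta f\|_p\,d\theta,
\]
and this extends by density to all $f\in L^p(\mR)$.

If $f_j\to0$ weakly, then $\|H_\theta f_j\|_p\to0$ for every $\theta$, so
$\|Hf_j\|_p\to0$ by dominated convergence. Since $L^p(\mR)$ is reflexive,
$H$ is compact, and so is $[V_1,S]=HV_1$. Finally,
$W_\alpha=e^{-\omega/p}V_1$, and Lemma~\ref{le:coefficients}(a) applies to
$e^{-\omega/p}\in SO$.
\end{proof}

Lemmas~\ref{le:coefficients}(a) and~\ref{le:shift} give the following.

\begin{cor}\label{co:commute}
Each of the operators $A_+,A_-,N$ commutes modulo $\cK$ with $P_+$, $P_-$,
and $Q=P_+P_-$.
\end{cor}

\section{Pseudodifferential operators with decaying symbols}
\label{sec:PDO}
\subsection{Products}
Let $\Sigma$ be the algebra of functions $\fa(u,x)$ on $\mR^2$ such that
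$\fa(\cdot,x)\in SO$ for every $x$, and such that $\fa$, $\partial_x\fa$,
$\partial_x^2\fa$ are continuous and bounded in modulus by a constant
multiple of $(1+x^2)^{-1}$. For $\fa\in\Sigma$, the function
\[
k_\fa(u,z):=\frac{1}{2\pi}\int_\mR\fa(u,x)e^{ixz}\,dx
\]
is continuous, and two integrations by parts give
$|k_\fa(u,z)|\le C(1+z^2)^{-1}$. Hence $\Op(\fa):=T_{k_\fa}$ is bounded by
Lemma~\ref{le:test}. By Fubini's theorem,
\begin{equation}\label{eq:Op}
(\Op(\fa)f)(u)=\frac{1}{2\pi}\int_\mR\fa(u,x)\widehat f(x)e^{ixu}\,dx
\quad(f\in\cS).
\end{equation}
The next formula is known for much more general symbols
\cite[Theorem~8.3]{K06}. For decaying symbols it has a short direct proof.

\begin{lem}\label{le:product}
If $\fa,\fb\in\Sigma$, then $\Op(\fa)\Op(\fb)\simeq\Op(\fa\fb)$.
\end{lem}
\begin{proof}
Since $k_{\fa\fb}(u,\cdot)=k_\fa(u,\cdot)*k_\fb(u,\cdot)$, we have
$\Op(\fa)\Op(\fb)-\Op(\fa\fb)=T_k$ with
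\[
k(u,z)=\int_\mR k_\fa(u,w)\big[k_\fb(u-w,z-w)-k_\fb(u,z-w)\big]\,dw.
\]
The integrand is dominated by $C(1+w^2)^{-1}(1+(z-w)^2)^{-1}$. Hence $k$
is continuous and $|k(u,z)|\le2\pi C(4+z^2)^{-1}$. For fixed $w$, the
modulus of the bracket is at most
\[
\frac{1}{2\pi}\int_\mR|\fb(u-w,x)-\fb(u,x)|\,dx,
\]
which tends to zero as $|u|\to\infty$ by dominated convergence. A second
application of dominated convergence gives $k(\cdot,z)\in C_0$. Thus
$T_k\in\cK$ by Lemma~\ref{le:test}.
\end{proof}

\subsection{Key lemma}
The functions $q$ and $nq$ belong to $\Sigma$, and
\begin{equation}\label{eq:NQ}
Q=\Op(q),\qquad NQ=\Op(nq).
\end{equation}
Indeed, the first equality follows from \eqref{eq:symbol}, which also
gives
\[
(P_\pm Qf)(u)=\frac{1}{2\pi}\int_\mR p_\pm(x)q(x)\widehat f(x)e^{ixu}\,dx
\quad(f\in\cS).
\]
By \eqref{eq:W}, applying $W_\alpha$ multiplies the integrand by
$e^{i\omega(u)(x+i/p)}$. Comparison with \eqref{eq:Op} gives the second
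equality. That $W_\alpha Q$ is a pseudodifferential operator was observed
in the proof of \cite[Lemma~8.3]{KKL11a}.

\begin{lem}\label{le:key}
If condition {\rm(ii)} holds, then there are operators $G_r,Q_r\in\cB$,
$r>0$, such that
\[
G_rQN\simeq Q_r\simeq NQG_r,
\qquad
\lim_{r\to\infty}\|Q-Q_r\|=0.
\]
\end{lem}
\begin{proof}
Put $q_r(x):=\chi_r(x)q(x)$ and $Q_r:=\Op(q_r)$. As $r\to\infty$, we have
$q_r\to q$ in $\cS$. Hence the inverse Fourier transforms converge in
$L^1(\mR)$, and $\|Q-Q_r\|\to0$ by \eqref{eq:Young}.

Fix $r$. By Lemma~\ref{le:lower}, there is $R>0$ such that $n$ is bounded
away from zero on the set $\{|u|\ge R,\ |x|\le2r\}$. Define
\[
\fg(u,x):=\frac{(1-\chi_R(u))\,\chi_r(x)}{n(u,x)}
\]
on this set, and $\fg:=0$ elsewhere. Since the derivatives $\partial_x^jn$
are bounded and continuous and $n(\cdot,x)\in SO$, we have $\fg\in\Sigma$.
Put $G_r:=\Op(\fg)$. By \eqref{eq:NQ} and Lemma~\ref{le:product},
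\[
G_rNQ\simeq NQG_r\simeq\Op(\fg nq)=Q_r-\chi_RQ_r.
\]
The operator $\chi_RQ_r$ is compact by Lemma~\ref{le:test}, and
$G_rNQ\simeq G_rQN$ by Corollary~\ref{co:commute}.
\end{proof}

\section{Sufficient conditions for Fredholmness}\label{sec:proof}
\subsection{Proof of Theorem~\ref{th:main}}
Put $D:=A_+-A_-$ and, using condition (i), $E:=A_+^{-1}-A_-^{-1}$. Since
$P_++P_-=I$, we have $P_\pm^2=P_\pm-Q$, whence
\begin{equation}\label{eq:left}
NP_\pm=A_\pm P_\pm\mp DQ.
\end{equation}
By Corollary~\ref{co:commute}, this implies
\[
P_\pm N\simeq A_\pm P_\pm\mp DQ,
\qquad
NP_\pm\simeq P_\pm A_\pm\mp QD.
\]
Multiply the first relation by $A_\pm^{-1}$ on the left and the second by
$A_\pm^{-1}$ on the right, and in each case add over the two signs:
\[
(A_+^{-1}P_++A_-^{-1}P_-)N\simeq I-EDQ,
\qquad
N(P_+A_+^{-1}+P_-A_-^{-1})\simeq I-QDE.
\]
With the operators $G_r$ and $Q_r$ of Lemma~\ref{le:key}, we obtain
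\begin{align}
\big(A_+^{-1}P_++A_-^{-1}P_-+EDG_rQ\big)N&\simeq I-ED(Q-Q_r),
\label{eq:reg-left}\\
N\big(P_+A_+^{-1}+P_-A_-^{-1}+QG_rDE\big)&\simeq I-(Q-Q_r)DE.
\label{eq:reg-right}
\end{align}
Choose $r$ so large that $\|D\|\,\|E\|\,\|Q-Q_r\|<1$. Then both right-hand
sides are invertible. Multiplying \eqref{eq:reg-left} on the left and
\eqref{eq:reg-right} on the right by the respective inverses, we get a
left and a right regularizer of $N$. Hence $N$ is Fredholm.
\qed

\subsection{One-sided regularizers}
Relation \eqref{eq:reg-left} uses only left inverses of $A_\pm$, and
\eqref{eq:reg-right} uses only right inverses. So, under condition (ii),
the operator $N$ has a left (right) regularizer as soon as both $A_+$ and
$A_-$ are left (right) invertible. A statement of this kind was proved by
localization, for a wider class of operators, in
\cite[Theorem~1.1]{KKL17}.

\end{document}
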